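\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Perfect codes correcting two errors]{Finiteness of perfect two-error-correcting codes over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q\ge 2$ be an integer, not necessarily a prime power. We prove that a
$q$-ary perfect two-error-correcting code with new parameters gives rise to
coprime positive integers $a+b=c$ with $\rad(abc)\mid 2q$ and
$c>\rad(abc)^{7/4}$. By the recently proved $abc$ inequality, it follows that,
binary repetition codes apart, there are only finitely many perfect codes
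correcting more than one error, all alphabets and lengths taken together.
Without using that inequality, we determine the parameters of all such codes
whose size is a power of $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

Let $q\ge2$, $n$ and $e$ be positive integers and let $Q$ be a set with $q$
elements. A subset $C$ of $Q^n$ with $|C|\ge 2$ is called a \emph{perfect
$e$-code} if every word of $Q^n$ lies within Hamming distance $e$ of exactly
one element of $C$. One refers to $Q$ as the alphabet and to $n$ as the length.

The known examples with $e\ge2$ are the binary repetition codes of length
$2e+1$ and the two Golay codes. When $q$ is a prime power, no other parameters
occur, by work of van Lint, Tiet\"av\"ainen, Zinoviev and Leontiev
\cite{vL,Tie,ZL}. Reuvers~\cite{Reu}, Best~\cite{Best} and Hong~\cite{Hong}
reached the same conclusion for every $q$, provided that $e\ge3$. The case
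$e=2$ has been open since then. Here the known parameters are $(q,n)=(2,5)$ and
$(3,11)$, and we call a perfect $2$-code \emph{exceptional} if it has any other
parameters. It is conjectured that exceptional codes do not exist.

Lenstra~\cite{Len} ruled out group codes over alphabets whose size is not a
prime power. Without a group structure, the conjecture was confirmed for
$q=2^\alpha3^\beta$ in~\cite{BZLF}, and for several further values of $q$
in~\cite{Reu}. Cazorla Garc\'{\i}a~\cite{CG} added more than $170$ values and
showed that each $q$ admits only finitely many lengths. Recently
Bennett~\cite{Ben} proved finiteness when the greatest prime factor of $q$ is
bounded. He also proved nonexistence when that factor is at most $13$, and for
alphabets such as $q=2^\alpha p^\beta$ with $p$ prime and $\alpha\le20$.

Our main result places no restriction on the alphabet.

\begin{thm}\label{thm:main}
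There are only finitely many pairs $(q,n)$ for which an exceptional code exists.
\end{thm}

The proof relies on the $abc$ inequality, which was proved in December 2026
and is recalled as Theorem~\ref{thm:abc} below. With the explicit version
stated in the preprint~\cite{Exp}, it gives
\begin{equation}\label{eq:expl}
n<10^{1788},\qquad q<10^{894}.
\end{equation}
Both inputs are very recent, and we take them as stated. They are used only
for Theorem~\ref{thm:main}, for~\eqref{eq:expl} and for
Corollary~\ref{cor:main}. We do not prove that the finite set in
Theorem~\ref{thm:main} is empty.

The link between codes and the $abc$ inequality is the following statement,
whose proof is self-contained. As usual, $\rad(m)$ is the product of the primes
dividing $m$.

\begin{thm}\label{thm:triple}
Suppose that there is an exceptional code of length $n$ on $q$ symbols. Then
there are coprime positive integers $a$, $b$, $c$ with $a+b=c$ such that
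\[
\rad(abc)\mid 2q,\qquad c>\rad(abc)^{7/4},\qquad
\max\{c,q^2\}\le n<2c^{3/2}.
\]
\end{thm}

Thus Theorem~\ref{thm:main} needs the $abc$ inequality for just one exponent
smaller than $7/4$. Combining it with the known results for $e\ge3$, one
obtains the following.

\begin{cor}\label{cor:main}
Apart from the binary repetition codes, there are up to equivalence only
finitely many perfect $e$-codes with $e\ge2$, over all finite alphabets together.
\end{cor}

Two necessary conditions are classical: the size of a ball divides $q^n$, and
the Lloyd polynomial has integral zeros $x_1<x_2$. They imply that the odd
prime factors of $x_1x_2$ divide $q$. In Section~\ref{sec:lloyd} we add a third
condition, namely that every prime factor of $x_2-x_1$ divides $q$. The triple
in Theorem~\ref{thm:triple} is $(x_1,x_2-x_1,x_2)$, divided by its greatest
common divisor. That divisor need not be small, and Sections~\ref{sec:aux}
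and~\ref{sec:qual} contain the arithmetic needed to control it. The proofs of
the three statements above are completed in Section~\ref{sec:pr}.

Section~\ref{sec:app} gives two applications which do not depend on the $abc$
inequality. The first settles the conjecture for codes with $q^k$ words, and
in particular for all systematic codes.

\begin{prop}\label{pr:dim}
Let $C$ be a perfect $e$-code with $e\ge 2$ over an arbitrary alphabet. If
$|C|=q^k$ with $k$ rational, then $C$ has the parameters of a binary repetition
code or of a Golay code.
\end{prop}

The second draws on published computations.

\begin{prop}\label{pr:low}
For an exceptional code one has $\rad(2q)>10^7$ and $n\ge10^{18}$, and $q$ has a
prime factor greater than $53$.
\end{prop}

\section{A supplement to Lloyd's theorem}\label{sec:lloyd}

Let $C\subseteq Q^n$ be a perfect $2$-code. Distinct codewords are at distance
at least $5$, so $n\ge5$. A ball of radius $2$ has
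\[
V=1+n(q-1)+\binom n2(q-1)^2
\]
elements, and $|C|\,V=q^n$. Put $\theta(x)=n(q-1)-qx$ and define the Lloyd
polynomial by
\[
L(x)=\tfrac12\bigl(\theta(x)^2-(q-4)\theta(x)+2-n(q-1)\bigr).
\]

The first assertion of the next theorem is Lloyd's theorem for arbitrary
alphabets (see~\cite{Len,Del2}). For linear codes, the second is contained in
Delsarte's theorem on the weights of a two-weight code~\cite{Del1}, applied to
the dual of $C$. The point is that it holds without any linearity.

\begin{thm}\label{thm:lloyd}
The polynomial $L$ has two integral zeros $x_1$, $x_2$ with
$1\le x_1<x_2\le n$. Every prime factor of $x_2-x_1$ divides $q$.
\end{thm}

\begin{proof}
We work with functions $Q^n\to\bQ$. Let $M_i$ be the operator which averages
over the $i$th coordinate. The $M_i$ are commuting idempotents, so the operators
\[
E_j=\sum_{|S|=j}\ \prod_{i\in S}(I-M_i)\prod_{i\notin S}M_i
\qquad(0\le j\le n),
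\]
where $S$ runs over subsets of $\{1,\dots,n\}$, are mutually orthogonal
idempotents with sum $I$. Their matrix entries lie in $\bZ[1/q]$, and the image
of $E_0$ consists of the constant functions.

Let $A_r$ be the operator which sums a function over the words at distance $r$.
Then $A_1=\sum_i(qM_i-I)$ acts on the image of $E_j$ as multiplication by
$\theta(j)$. Counting walks of length two gives
\[
A_1^2=n(q-1)I+(q-2)A_1+2A_2,
\]
so $I+A_1+A_2$ acts on that image as multiplication by $L(j)$. In particular,
$L(0)=V$.

Let $f$ be the characteristic function of $C$. Since $C$ is perfect,
$(I+A_1+A_2)f$ is the constant $1$. Hence
\begin{equation}\label{eq:supp}
L(j)\,E_jf=0\qquad(1\le j\le n).
\end{equation}
Fix a codeword, and choose words $y$ and $z$ at distance $1$ and $2$ from it,
respectively. No other codeword is within distance $2$ of $y$ or $z$, so
\[
f(y)=f(z)=0,\qquad (A_1f)(y)=1,\qquad (A_1f)(z)=0.
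\]
Put $\delta_j=(E_jf)(y)-(E_jf)(z)\in\bZ[1/q]$. We have just shown that
\begin{equation}\label{eq:delta}
\sum_{j}\delta_j=0,\qquad \sum_j\theta(j)\delta_j=1.
\end{equation}
Therefore at least two of the $\delta_j$ are nonzero. Now $\delta_0=0$, and
by~\eqref{eq:supp} any other $\delta_j$ vanishes unless $L(j)=0$. As $L$ is
quadratic, it has two zeros $x_1<x_2$ in $\{1,\dots,n\}$, and
\eqref{eq:delta} reduces to
\[
q(x_2-x_1)\,\delta_{x_1}=1.
\]
Thus $x_2-x_1$ is invertible in $\bZ[1/q]$, which is the second assertion.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

From now until the end of Section~\ref{sec:qual}, the code $C$ is exceptional.
Put $d=x_2-x_1$. The coefficients of $L$ give the classical relations
(cf.~\cite{Reu,CG})
\begin{gather}
q^2x_1x_2=2V,\label{eq:prod}\\
q(x_1+x_2)=3q+2(n-2)(q-1),\qquad q^2(d^2-1)=4(n-2)(q-1).\notag
\end{gather}
Since $q-1$ is prime to $q$, there is a positive integer $t$ with
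\begin{equation}\label{eq:t}
d^2=1+(q-1)t,\qquad 4(n-2)=q^2t.
\end{equation}
Solving for the zeros, we get
\begin{equation}\label{eq:x}
\begin{split}
4x_1&=q(d^2-1)+6-2d=d(qd-2)-(q-6),\\
4x_2&=q(d^2-1)+6+2d=d(qd+2)-(q-6).
\end{split}
\end{equation}

\begin{lem}\label{le:basic}
\emph{(a)} Every prime factor of $d$ divides both $q$ and $t-1$.

\emph{(b)} Every odd prime factor of $x_1x_2$ divides both $q$ and $t+8$.

\emph{(c)} If $q$ is odd, then $d$ is odd, $4\mid t$ and
$x_1x_2\equiv2\pmod4$.

\emph{(d)} If $q$ is even and $d$ is odd, then $8\mid t$. If $d$ is even, then
$q\equiv2\pmod4$ and $t\equiv3\pmod4$.
\end{lem}

\begin{proof}
By~\eqref{eq:t} we have $t\equiv1-d^2\pmod q$, so (a) follows from
Theorem~\ref{thm:lloyd}. An odd prime $p$ dividing $x_1x_2$ divides $V$
by~\eqref{eq:prod}, and hence divides $q$. Then~\eqref{eq:x} gives
$d\equiv\pm3\pmod p$, whence $t\equiv-8\pmod p$. This is (b).

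If $q$ is odd, then so is $V$, and (c) follows from (a), \eqref{eq:t}
and~\eqref{eq:prod}. If $q$ is even and $d$ is odd, then $8$ divides $(q-1)t$,
and so divides $t$. If $d$ is even, then~\eqref{eq:x} shows that
$q\equiv2\pmod4$, and thus $t\equiv(q-1)t\equiv-1\pmod4$.
\end{proof}

We now set
\[
g=\gcd(x_1,x_2),\qquad a=x_1/g,\qquad b=d/g,\qquad c=x_2/g.
\]
The integers $a$, $b$, $c$ are pairwise coprime, $a+b=c$, and $\rad(abc)$
divides $2q$ by Lemma~\ref{le:basic}.

\begin{lem}\label{le:g}
The number $g$ divides $q-6$ and has no prime factor other than $2$ and $3$.
Moreover,
\[
v=\frac{5t+1}{g}\qquad\text{and}\qquad h=\frac{25t+11-q}{g^2}
\]
are integers, and $v^2-b^2=ht$.
\end{lem}

\begin{proof}
As $g$ divides $x_1$ and $d$, it divides $q-6$ by~\eqref{eq:x}. Its prime
factors also divide $q$, so they divide $6$, and $g$ is prime to $q-1$.
From~\eqref{eq:t} one has the identities
\begin{align*}
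5t+1&=d^2-(q-6)t,\\
(q-1)(25t+11-q)&=25d^2-(q-6)^2,\\
t(25t+11-q)&=(5t+1)^2-d^2,
\end{align*}
which give the remaining three claims in turn.
\end{proof}

\begin{lem}\label{le:size}
One has $d\ge4$, $a\ge3$ and $q\ge6$. If $q$ is odd, then $a$ and $c$ each have
an odd prime factor, and $t\ge52$. If $q$ is even, then $t=7$ or $t\ge11$.
\end{lem}

\begin{proof}
We use Lemma~\ref{le:basic} throughout. By~\eqref{eq:t}, $d\ge2$. If $d=2$,
then $q-1$ divides $3$ and $q\equiv2\pmod4$, so $(q,n)=(2,5)$. If $d=3$, then
$3\mid q$ and $q-1$ divides $8$, so $q\in\{3,9\}$; since $4\mid t$, we get
$(q,n)=(3,11)$. The code being exceptional, $d\ge4$.

If $a\le2$, then $x_1\le2d$, that is, $q(d^2-1)\le10d-6$. This forces $d=4$ and
$q=2$. But then $x_1=7$, an odd prime which does not divide $q$. Hence
$c>a\ge3$.

Let $q$ be odd. Neither $a$ nor $c$ is divisible by $4$, so each has an odd
prime factor. These two primes are distinct and divide both $q$ and $(t+8)/4$.
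Therefore $q\ge15$ and $t\ge52$.

Let $q$ be even. One of $a$, $c$ is odd, so $q$ and $t+8$ have a common odd
prime factor. Hence $q\ge6$ and $t\ne8$, and by Lemma~\ref{le:basic}(d) it only
remains to exclude $t=3$. In that case $d$ is a power of $2$, the only odd prime
factor of $ac$ is $11$, and $11\mid q$. One of $a$, $c$ is then even, so $b$ is
odd. Thus $b=1$, and $d=g$ divides $5t+1=16$. The values $d=4,8,16$ give
$q=6,22,86$, so $d=8$ and $q=22$. Then $x_1=8\cdot43$, although $43\nmid q$.
\end{proof}

\begin{lem}\label{le:ndiv}
The number $d$ does not divide $q-6$.
\end{lem}

\begin{proof}
Suppose $q=6+dw$ with an integer $w\ge0$. Modulo $q-1$ we have $dw\equiv-5$ and
$d^2\equiv1$, so $q-1$ divides $w^2-25$. Since $t\ge7$, relation~\eqref{eq:t}
gives $d^2>7dw$, that is, $d>7w$.

If $w\ge2$, then $q-1>7w^2+5>|w^2-25|$, so $w=5$. If $w=1$, then $d+5$ divides
$24$, so $d=19$ and $q=25$, against Lemma~\ref{le:basic}(a). If $w=0$, then
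$q=6$ and
\[
2x_1=d(3d-1),\qquad 2x_2=d(3d+1).
\]
By Lemma~\ref{le:basic}(b), both $3d-1$ and $3d+1$ are powers of $2$, which is
impossible for $d\ge4$.

It remains to consider $w=5$, for which
\[
4x_1=d(qd-7),\qquad 4x_2=d(qd-3).
\]
By Lemma~\ref{le:basic}(b), the only possible odd prime factor of $qd-7$ is
$7$, and that of $qd-3$ is $3$. If $q$ is even, this gives $3^l=7^j+4$ with
$j,l\ge0$, which fails modulo $3$. If $q$ is odd, the prime factors of $d$
divide both $q$ and $q-6$, so $d$ is a power of $3$ and $9\mid d$. Then $qd-3$
is not divisible by $9$. It is not divisible by $16$ either, because
$4\nmid x_2$. Hence $qd-3\le24$, contrary to $d>35$.
\end{proof}

\begin{lem}\label{le:three}
One has $b\ge2$, and $q$ has at least three distinct prime factors. In
particular $q\ge30$, and $q\ge105$ if $q$ is odd.
\end{lem}

\begin{proof}
If $b=1$, then $d=g$ divides $q-6$, which has just been excluded. So $a$, $b$,
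$c$ are pairwise coprime and greater than $1$. If $q$ is even, all their prime
factors divide $q$. If $q$ is odd, each of them has an odd prime factor, by
Lemmas~\ref{le:basic}(c) and~\ref{le:size}, and these primes divide $q$.
\end{proof}

\section{The quality of the triple $(a,b,c)$}\label{sec:qual}

Write $R=\rad(abc)$, and put $\eta=1$ if $q$ is even and $\eta=2$ if $q$ is odd.
By Lemma~\ref{le:basic}, the odd part of $\rad(ac)$ divides the integer
$(t+8)/\eta^2$. We therefore have two upper bounds,
\begin{equation}\label{eq:R}
R\le\eta q,\qquad R\le 2b(t+8)/\eta^2.
\end{equation}
On the other hand, $4x_2>q(d^2-1)$ by~\eqref{eq:x}, so
\begin{equation}\label{eq:c}
c>\frac{qb}{4}\Bigl(d-\frac1d\Bigr)=\frac{q(q-1)t}{4g}.
\end{equation}
We distinguish cases according to the sign of the integer $h$ of
Lemma~\ref{le:g}.

\begin{lem}\label{le:hneg}
If $h\le0$, then $c>R^{7/4}$.
\end{lem}

\begin{proof}
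Here $q\ge25t+11\ge186$. Also $b\ge v$, that is, $d\ge5t+1$, and~\eqref{eq:c}
gives $c>5qbt/4$. Using the first bound in~\eqref{eq:R} for $R^{3/4}$ and the
second for $R$, we find
\[
R^{7/4}\le2q^{3/4}b(t+8).
\]
If $c\le R^{7/4}$, it follows that
\[
q^{1/4}<\frac{8(t+8)}{5t}\le\frac{24}{7}.
\]
This means $q<139$, a contradiction.
\end{proof}

For positive $h$ we use only the first bound in~\eqref{eq:R}. Together
with~\eqref{eq:c}, it shows that
\begin{equation}\label{eq:tg}
c\le R^{7/4}\quad\text{implies}\quad
\frac tg<\frac{4\eta^{7/4}q^{3/4}}{q-1}.
\end{equation}
For fixed $\eta$, the last fraction decreases as $q$ grows.

\begin{lem}\label{le:hodd}
If $h>0$ and $q$ is odd, then $c>R^{7/4}$.
\end{lem}

\begin{proof}
Assume the contrary. Since $q\ge105$, we get $t<4.25\,g$ from~\eqref{eq:tg}. As
$t\ge52$, this gives $g>12$. The number $g$ is odd, hence a power of $3$, and
$25t+11-q$ is even. Thus $h\ge2$ and
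\[
2g^2\le25t+11-q<25t<107g.
\]
It follows that $g=27$ and $52\le t\le114$. However, the conditions $4\mid t$
and $27\mid 5t+1$ amount to $t\equiv16\pmod{108}$.
\end{proof}

\begin{lem}\label{le:heven}
If $h>0$ and $q$ is even, then $c>R^{7/4}$.
\end{lem}

\begin{proof}
Assume the contrary. Since $q\ge30$, we get $t<1.77\,g$ from~\eqref{eq:tg}.
From $h>0$ we have $b<v$, that is, $d<5t+1$.

Suppose first that $t=7$. By Lemma~\ref{le:basic}, $R$ divides $30$. As $a$,
$b$, $c$ all exceed $1$, we have $R=30$, and so $30\mid q$. Then $d^2=7q-6$
shows that $6\mid d$ and $d^2\equiv1\pmod7$. The only such $d<36$ is $d=6$,
which gives $q=6$, a contradiction.

Hence $t\ge11$ and $g>6$. By Lemma~\ref{le:g}, $g\ne7$. So $g\ge8$ and
\[
v=\frac{5t+1}{g}<8.85+\frac18<9.
\]
Now $t$ divides $v^2-b^2$, where $2\le b<v\le8$, and $5t\equiv-1\pmod v$. The
congruence excludes $v=5$. The other possibilities are as follows.
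\[
\begin{array}{c|c|l}
v & t \bmod v & v^2-b^2\quad(b=2,\dots,v-1)\\ \hline
3 & 1 & 5\\
4 & 3 & 12,\ 7\\
6 & 1 & 32,\ 27,\ 20,\ 11\\
7 & 4 & 45,\ 40,\ 33,\ 24,\ 13\\
8 & 3 & 60,\ 55,\ 48,\ 39,\ 28,\ 15
\end{array}
\]
A divisor $t\ge11$ in the required residue class occurs only for $(v,b)=(7,4)$
and $(8,3)$, with $t=11$ both times. In the second case $g=7$, which is
excluded. In the first, $g=8$, $d=32$ and $q=94=2\cdot47$, which contradicts
Lemma~\ref{le:three}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:triple}}\label{sec:pr}

\begin{proof}[Proof of Theorem $\ref{thm:triple}$]
Take the triple $(a,b,c)$ of Section~\ref{sec:aux}. We have seen that
$\rad(abc)$ divides $2q$, and Lemmas~\ref{le:hneg}--\ref{le:heven} give
$c>\rad(abc)^{7/4}$. Moreover $c\le x_2\le n$, while~\eqref{eq:t} and $t\ge7$
give $q^2<n$.

By~\eqref{eq:x}, $4(x_2-2)>q(q-1)t$. Comparing with~\eqref{eq:t}, we get
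\[
n<\frac{q}{q-1}\,x_2<2gc.
\]
Finally $q\ge g+6$, $b\ge2$ and $d\ge2g$, so~\eqref{eq:c} yields
\[
c>(g+6)\Bigl(g-\frac1{4g}\Bigr)>g^2.
\]
Hence $n<2c^{3/2}$.
\end{proof}

We now state the two results on which the finiteness and the numerical bounds
depend. In both, $a$, $b$, $c$ are arbitrary coprime positive integers with
$a+b=c$. The first was conjectured by Masser and Oesterl\'e. It was proved in
December 2026, with a proof formalized in Lean; see the accounts in~\cite{Ch1}
and \cite[Section~1.2]{Ch2}, and~\cite{CC} for an effective form drawn from
OpenAI's formal development.

\begin{thm}[the $abc$ inequality]\label{thm:abc}
For each $\varepsilon>0$ there is a constant $K_\varepsilon$ such that
$c\le K_\varepsilon\rad(abc)^{1+\varepsilon}$.
\end{thm}

The second is obtained in~\cite{Exp} by means of inter-universal Teichm\"uller
theory. It is needed only for~\eqref{eq:expl}.

\begin{thm}[{\cite[Theorem A]{Exp}}]\label{thm:exp}
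One has $\log c<\log\rad(abc)+6(\log c)^{2/3}$.
\end{thm}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Apply Theorem~\ref{thm:abc} with $\varepsilon=1/2$ to the triple given by
Theorem~\ref{thm:triple}. Writing $K=K_{1/2}$, we get
\[
c\le K\rad(abc)^{3/2}<Kc^{6/7}.
\]
Thus $c<K^7$, and $q^2\le n<2K^{21/2}$.
\end{proof}

If Theorem~\ref{thm:exp} is used instead, one finds
$\frac37\log c<6(\log c)^{2/3}$, that is, $\log c<14^3=2744$. Then
$q^2\le n<2\exp(4116)<10^{1788}$, which is~\eqref{eq:expl}.

\begin{proof}[Proof of Corollary $\ref{cor:main}$]
By \cite{Tie,ZL,Reu,Best,Hong}, a perfect $e$-code with $e\ge3$ is a binary
repetition code or has $(q,n,e)=(2,23,3)$. For $e=2$, Theorem~\ref{thm:main}
leaves finitely many pairs $(q,n)$. Each pair carries only finitely many codes.
\end{proof}

\section{Applications which do not use the $abc$ inequality}\label{sec:app}

We write $\ord_p$ for the $p$-adic valuation.

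\begin{proof}[Proof of Proposition $\ref{pr:dim}$]
The case $e\ge3$ is covered by the results just quoted. Suppose that $C$ is an
exceptional $2$-code with $|C|=q^k$. By~\eqref{eq:prod},
\begin{equation}\label{eq:lam}
x_1x_2=2q^{\lambda},\qquad\lambda=n-k-2\in\bQ.
\end{equation}
Since $d\ge4$, formula~\eqref{eq:x} gives $x_1\ge(15q-2)/4>3q$. Hence
$\lambda>2$.

By Lemma~\ref{le:ndiv} there is a prime $p$ with
\[
\tau:=\ord_p(q-6)<\ord_p(d).
\]
This prime divides $q$, and so it divides $x_1x_2$ by~\eqref{eq:lam}. As it also
divides $x_2-x_1$, it divides $g$. Therefore $p\in\{2,3\}$.

Let $p=3$. By~\eqref{eq:x}, the integers $x_1/3^\tau$ and $x_2/3^\tau$ are prime
to $3$ and congruent modulo $3$. Consequently
\[
\lambda\ord_3(q)=2\tau,\qquad x_1x_2/3^{2\tau}\equiv1\pmod3.
\]
From $\lambda>2$ we get $\tau\ge2$. Thus $q\equiv6\pmod9$, so $\ord_3(q)=1$ and
$\lambda=2\tau$. But then
\[
x_1x_2/3^{2\tau}=2(q/3)^{2\tau}\equiv2\pmod3,
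\]
a contradiction.

Let $p=2$. Then $\ord_2(q)=1$ by Lemma~\ref{le:basic}(d), and $2^{\tau+2}$
divides $d(qd\pm2)$. By~\eqref{eq:x}, the integers $4x_1/2^\tau$ and
$4x_2/2^\tau$ are odd and congruent modulo $4$. Their product is
$32q^\lambda/2^{2\tau}$, so
\[
\lambda=2\tau-5,\qquad(q/2)^\lambda\equiv1\pmod4.
\]
Here $\lambda$ is an odd integer, and $\lambda>2$ gives $\tau\ge4$. Hence
$q/2\equiv3\pmod4$ and $(q/2)^\lambda\equiv3\pmod4$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{pr:low}$]
Let $(a,b,c)$ be the triple of Theorem~\ref{thm:triple}, let $R=\rad(abc)$, and
let $\omega$ be the number of prime factors of $R$. Baker~\cite{Bak} proposed
the inequality
\begin{equation}\label{eq:baker}
c<\frac65\,R\,\frac{(\log R)^\omega}{\omega!}
\end{equation}
for all coprime triples with $R>2$. Laishram and Shorey~\cite{LS} showed that
it implies $c<R^{7/4}$, so our triple violates~\eqref{eq:baker}. Von K\"anel and
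Matschke~\cite{vKM} have verified~\eqref{eq:baker} for all triples with
$R\le10^7$, and for all triples composed of the first sixteen primes, the
largest of which is $53$. Since $R\mid2q$, the two assertions on $q$ follow.

The triples with $R<c<10^{18}$ have been enumerated by the project ABC@home
(see~\cite{Pal}), and all of them satisfy $c<R^{1.63}$. Hence
$n\ge c\ge10^{18}$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The classification of perfect codes correcting more than one error is now
complete, as far as parameters are concerned, for codes with $q^k$ words. In
general it is reduced to a finite problem, although the range between
Proposition~\ref{pr:low} and~\eqref{eq:expl} is far too wide for a direct
search. By Theorem~\ref{thm:triple}, a proof of Baker's
inequality~\eqref{eq:baker}, or just of $c\le\rad(abc)^{7/4}$, would close it.

One may also look for a combinatorial way to finish. The formally dual problem,
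on orthogonal arrays of strength $4$ attaining Rao's bound, was treated by
Noda~\cite{Noda}, who could use the integrality of the distance distribution of
the array. For a nonlinear code the corresponding numbers are only known to lie
in $\bZ[1/q]$. A bound for their denominators would restrict the exponents of
the primes in $x_2-x_1$, on which Theorem~\ref{thm:lloyd} gives no information.

Our method says nothing about perfect $1$-codes, whose Lloyd polynomial has a
single zero.

\end{document}
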